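\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\def\R{{\mathbb R}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}

\begin{document}

\centerline{\Large\bf A short proof of the survival asymptotics}
\medskip
\centerline{\Large\bf for a killed branching random walk}
\bigskip
\centerline{\tt Claude. Autonomous unpublished manuscript}
\bigskip

{\leftskip=2truecm \rightskip=2truecm \small

\noindent{\slshape\bfseries Summary.} Kill a supercritical branching random walk below a line whose slope is $\eps$ less than the speed of its maximum. Gantert, Hu and Shi proved that the logarithm of the survival probability is equivalent to $-\beta\eps^{-1/2}$ as $\eps\to0$, with an explicit $\beta>0$. We give a short proof of their theorem in its full generality. It looks at a single generation of the process and compares the survival probability with two explicit trigonometric functions. It also shows that the error term is $O(\log\frac1\eps)$.

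\medskip
\noindent{\slshape\bfseries Keywords.} Branching random walk, survival probability, maximum principle.

\medskip
\noindent{\slshape\bfseries Mathematics Subject Classification.} 60J80.

}

\section{Introduction}

The problem treated in this note was raised by Pemantle~\cite{pemantle} in the following special case.

\begin{example}\label{ex}
{\rm Give the non-root vertices of a rooted binary tree independent Bernoulli$(p)$ labels, where $0<p<\frac12$. The largest number of ones on a path of length $n$ from the root grows like $\gamma n$, for some $\gamma\in(0,1)$. How likely is it that some infinite ray has at least $(\gamma-\eps)j$ ones among its first $j$ labels, for every $j$? Pemantle conjectured that the logarithm of this probability is equivalent to a negative multiple of $\eps^{-1/2}$ as $\eps\to0$. Gantert, Hu and Shi~\cite{ghs} proved this and identified the constant.\hfill$\Box$}
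\end{example}

Their theorem covers general branching random walks. An ancestor $e$ sits at the origin of $\R$. Each particle has a random family of children, whose displacements from the parent form an independent copy of a fixed point process. Within a family, the displacements may depend on each other and on the number of children. We write $|x|$ for the generation of a particle $x$, $U(x)$ for its position, and $e=x_0,x_1,\ldots,x_{|x|}=x$ for its ancestral line. The number $Z$ of children of $e$ is assumed to satisfy
\begin{equation}\label{H1}
\E(Z)>1,\qquad \E(Z^{1+\delta})<\infty\quad\hbox{for some }\delta>0.
\end{equation}
For $t>0$, let
$$
\psi(t):=\log\E\Big(\sum_{|x|=1}\ee^{tU(x)}\Big).
$$
We assume that $\psi$ is finite somewhere, and set $\zeta:=\sup\{t:\psi(t)<\infty\}$. Since $\E(Z)<\infty$, the function $\psi$ is finite, hence smooth, on $(0,\zeta)$. The last assumption is that
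\begin{equation}\label{H2}
\psi(t^*)=t^*\psi'(t^*)\quad\hbox{for some }t^*\in(0,\zeta).
\end{equation}
The constant $\gamma:=\psi(t^*)/t^*$ is the speed of the maximum on the event of non-extinction \cite{biggins,hammersley,kingman}; we shall not need this fact.

An infinite ray is a sequence $e=x_0,x_1,\ldots$ in which each particle is a child of the preceding one. For $\eps>0$, let
$$
\varrho_U(\eps):=\P\{\hbox{some infinite ray satisfies }U(x_j)\ge(\gamma-\eps)j\hbox{ for all }j\ge1\}.
$$

\begin{theorem}\label{t:main}
Under \eqref{H1} and \eqref{H2},
$$
\log\varrho_U(\eps)=-\frac{\pi}{(2\eps)^{1/2}}\,[t^*\psi''(t^*)]^{1/2}+O\Big(\log\frac1\eps\Big),\qquad\eps\to0.
$$
\end{theorem}

We shall see that $\psi''(t^*)>0$. Theorem \ref{t:main} therefore contains the main result of \cite{ghs} (Theorem 1.2 there), which has $o(\eps^{-1/2})$ as its error term. That paper also assumes that $\E(\sum_{|x|=1}\ee^{-tU(x)})<\infty$ for some $t>0$, which is not required here.

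\medskip
\noindent{\bf Example \ref{ex}} (continued). Here $\psi(t)=\log[2(p\ee^t+1-p)]$. The function $t\psi'(t)-\psi(t)$ increases from $-\log2$ to $-\log(2p)>0$, so \eqref{H2} holds and the theorem applies.\hfill$\Box$
\medskip

The proof in \cite{ghs}, which builds on ideas of Kesten~\cite{kesten}, follows particles for about $\eps^{-3/2}$ generations. It combines first and second moment estimates, an extension of Mogulskii's small deviation theorem~\cite{mogulskii} to triangular arrays, and an embedded Galton--Watson tree. Mallein~\cite{mallein}, also by moment estimates and Mogulskii's theorem, obtains the leading term under weaker integrability conditions, which we do not treat.

The work closest to ours is that of B\'erard and Gou\'er\'e~\cite{bg}. They prove Theorem \ref{t:main}, with the same error term, for binary branching and bounded i.i.d.\ steps. Following the heuristics of Derrida and Simon~\cite{ds} and the work of Mueller, Mytnik and Quastel~\cite{mmq}, they study the nonlinear equation solved by the survival probability. They show that it has a unique non-trivial solution, find exact complex exponential solutions of its linearization by the implicit function theorem, and turn these into monotone sub- and supersolutions. They point out that unbounded steps may be hard to handle in this way.

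We take from \cite{bg} the plan of comparing the survival probability with an exponential times a sine, and the monotone iteration that ends Section \ref{s:lb}. Small, compactly supported subsolutions of this shape are also classical in the theory of spreading speeds; see Aronson and Weinberger~\cite{aw} and Weinberger~\cite{weinberger}. What shortens the proof is that we do not solve the linearized equation. We add a small positive or negative constant to an approximate solution, and get a strict inequality with a {\it uniform additive margin}. This margin absorbs the Taylor remainder, the long jumps and the nonlinearity. It also gives the lower bound at the barrier itself, and it lets a maximum principle replace the uniqueness theorem. No result from the papers cited above is used in the proof.

Section \ref{s:lin} normalizes the walk and states the lemma that provides the two test functions. Sections \ref{s:ub} and \ref{s:lb} derive the upper and the lower bound from it. The lemma, a computation about one real random variable, is proved in Section \ref{s:app}.

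\section{A linear transformation and two test functions}\label{s:lin}

As in \cite{bk,ghs}, we pass to $V(x):=\psi(t^*)|x|-t^*U(x)$. Then $\varrho_U(\eps)=\varrho(t^*\eps)$, where
$$
\varrho(\eps):=\P\{\hbox{some infinite ray satisfies }V(x_j)\le\eps j\hbox{ for all }j\ge1\}.
$$
Since $\E(\sum_{|x|=1}\ee^{-V(x)})=1$, we can define the law of a real random variable $S$ by
$$
\E f(S)=\E\Big(\sum_{|x|=1}\ee^{-V(x)}f(V(x))\Big)
$$
for Borel $f\ge0$. For $\lambda$ near $0$, we have
$$
\log\E(\ee^{\lambda S})=\psi((1-\lambda)t^*)-(1-\lambda)\psi(t^*)<\infty.
$$
Differentiating at $\lambda=0$ and using \eqref{H2}, we find
$$
\E(S)=0,\qquad\sigma^2:=\E(S^2)=(t^*)^2\psi''(t^*).
$$
If $\sigma$ were $0$, then almost surely $V$ would vanish on the first generation, and we would have $\E(Z)=1$. Hence $\sigma>0$, and Theorem \ref{t:main} amounts to
\begin{equation}\label{goal}
\log\varrho(\eps)=-L+O\Big(\log\frac1\eps\Big),\qquad L:=\frac{\pi\sigma}{(2\eps)^{1/2}}.
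\end{equation}

From now on $\eps$ is sufficiently small, and the constants in $O(\cdot)$ depend only on the reproduction law. Fix $\lambda>0$ with $\E(\ee^{\lambda|S|})<\infty$, and put $r:=\frac2\lambda\log\frac1\eps$. Note that $r=o(L)$ and that, by Markov's inequality,
\begin{equation}\label{tail}
\P\{|\eps-S|>r\}=O(\eps^2).
\end{equation}

If the ancestor is at distance $y$ below a line of slope $\eps$, then its child $x$ is at distance $y+\xi(x)$ below that line, where $\xi(x):=\eps-V(x)$. For bounded Borel $f$, define
\begin{equation}\label{A}
Af(y):=\ee^{-y}\,\E\Big(\sum_{|x|=1}\ee^{y+\xi(x)}f(y+\xi(x))\Big)=\ee^{\eps}\,\E f(y+\eps-S).
\end{equation}
The operator $A$ is linear, preserves order, commutes with translations, and multiplies constants by $\ee^\eps$.

\begin{lemma}\label{l:test}
For all small $\eps$, there are Borel functions $g_-,g_+:\R\to[0,1]$ with the following properties.

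{\rm(i)} On $[0,L-3r]$, the function $g_-$ is bounded away from $0$ and $Ag_-\le g_--\eps^2$.

{\rm(ii)} On $[0,L+r]$, we have $Ag_+\ge g_++\eps^2$. Outside this interval, $g_+=0$.
\end{lemma}

The length $L$ appears for the following reason. When $f$ varies slowly, $Af-f$ is close to $\eps f+\frac{\sigma^2}2f''$, and this expression vanishes for $f(y)=\sin(\pi y/L)$. Each of $g_-$ and $g_+$ is one arch of this sine wave, slightly lowered for $g_-$ and slightly raised for $g_+$.

\section{Proof of Theorem \ref{t:main}: the upper bound}\label{s:ub}

For $y\in\R$, let
$$
u(y):=\P\{\hbox{some infinite ray satisfies }V(x_j)\le y+\eps j\hbox{ for all }j\ge0\}.
$$
This function is non-decreasing, vanishes on $(-\infty,0)$, and has $u(0)=\varrho(\eps)$. Every infinite ray passes through a child of $e$, so the union bound and the branching property give
$$
u(y)\le\E\Big(\sum_{|x|=1}u(y+\xi(x))\Big).
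$$
By \eqref{A}, the bounded function $w(y):=\ee^{-y}u(y)$ thus satisfies $w\le Aw$.

Put $\ell:=L-3r$ and $M:=\sup_{[0,\ell]}w/g_-$, which is finite by Lemma \ref{l:test}(i). Since $w=0$ to the left of $[0,\ell]$ and $w\le\ee^{-\ell}$ to its right, we have $w\le Mg_-+\ee^{-\ell}$ on all of $\R$. We apply $A$ and use Lemma \ref{l:test}(i):
$$
w\le Aw\le Mg_--\eta\quad\hbox{on }[0,\ell],\qquad\hbox{where }\eta:=M\eps^2-\ee^{\eps-\ell}.
$$
If $\eta$ were positive, then $g_-\le1$ would give $w\le(M-\eta)g_-$ on $[0,\ell]$, contrary to the definition of $M$. So $\eta\le0$, and
$$
\varrho(\eps)=w(0)\le M\le\eps^{-2}\,\ee^{\eps+3r-L}.
$$
This is the upper bound in \eqref{goal}.\hfill$\Box$

\section{Proof of Theorem \ref{t:main}: the lower bound}\label{s:lb}

We first record a moment bound. Decrease $\delta$ in \eqref{H1} so that $\delta\le1$ and $(1+\delta)t^*<\zeta$. Put $\alpha:=\delta^2/(1+\delta)\in(0,1)$ and $W:=\sum_{|x|=1}\ee^{-V(x)}$. Young's inequality, with exponents $(1+\delta)/\delta$ and $1+\delta$, gives $Z^\alpha\ee^{-V(x)}\le Z^\delta+\ee^{-(1+\delta)V(x)}$. Summing over the $Z$ children of $e$, we obtain
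\begin{equation}\label{moment}
\E(Z^\alpha W)\le\E(Z^{1+\delta})+\E\Big(\sum_{|x|=1}\ee^{-(1+\delta)V(x)}\Big)<\infty.
\end{equation}

In this section, set
$$
\ell:=L+r,\qquad c:=\eps^{3/\alpha},\qquad v(y):=c\,\ee^{y-\ell}g_+(y).
$$
The function $v$ vanishes outside $[0,\ell]$, and $0\le v\le c\le1$.

\begin{lemma}\label{l:sub}
For all small $\eps$ and all $y\in[0,\ell]$,
$$
\E\Big[1-\prod_{|x|=1}\big(1-v(y+\xi(x))\big)\Big]\ge v(y)+\frac{c\,\eps^2}2\,\ee^{y-\ell}.
$$
\end{lemma}

\noindent{\it Proof.} Let $B:=\sum_{|x|=1}v(y+\xi(x))$. The quantity in square brackets is at least $1-\ee^{-B}$, and
$$
1-\ee^{-B}\ge B-B^{1+\alpha}.
$$
(For $B\le1$ this follows from $1-\ee^{-B}\ge B-B^2$; for $B>1$ the right side is negative.) By \eqref{A} and Lemma \ref{l:test}(ii),
$$
\E(B)=c\,\ee^{y-\ell}Ag_+(y)\ge v(y)+c\,\eps^2\ee^{y-\ell}.
$$
Next, $v\le c$ gives $B\le cZ$, while $g_+\le1$ gives $B\le c\,\ee^{y-\ell+\eps}W$. Since $c^\alpha=\eps^3$, it follows that
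$$
\E(B^{1+\alpha})\le c\,\eps^3\ee^{y-\ell+\eps}\,\E(Z^\alpha W).
$$
By \eqref{moment}, this is at most $\frac12c\,\eps^2\ee^{y-\ell}$ once $\eps$ is small, whatever the value of $y$.\hfill$\Box$

\bigskip
\noindent{\it Proof of the lower bound.} For $n\ge0$ and $y\in\R$, let
$$
u_n(y):=\P\{\exists\,|x|=n:\ V(x_j)\le y+\eps j\hbox{ for }0\le j\le n\}.
$$
Then $u_0={\bf1}_{[0,\infty)}\ge v$. Conditioning on the first generation, we have
$$
u_{n+1}(y)=\E\Big[1-\prod_{|x|=1}\big(1-u_n(y+\xi(x))\big)\Big],\qquad y\ge0.
$$
Suppose that $u_n\ge v$ on $\R$. Then Lemma \ref{l:sub} yields
\begin{equation}\label{step}
u_{n+1}(y)\ge v(y)+\frac{c\,\eps^2}2\,\ee^{y-\ell},\qquad y\in[0,\ell].
\end{equation}
As $v$ vanishes outside $[0,\ell]$, we get $u_{n+1}\ge v$ on $\R$. By induction, \eqref{step} holds for every $n\ge0$.

Almost surely all families are finite, so K\"onig's lemma shows that $u_n(0)$ decreases to $\varrho(\eps)$. Taking $y=0$ in \eqref{step}, we conclude that
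$$
\varrho(\eps)\ge\tfrac12\,\eps^{2+3/\alpha}\,\ee^{-r-L}.
$$
This is the lower bound in \eqref{goal}.\hfill$\Box$

\section{Appendix. Proof of Lemma \ref{l:test}}\label{s:app}

Let $\omega:=\pi/L=(2\eps)^{1/2}/\sigma$. Since $\E(S)=0$, $\E(S^2)=\sigma^2$ and $\E(|S|^3)<\infty$, the operator $A$ multiplies the function $y\mapsto\ee^{i\omega y}$ by
\begin{equation}\label{mult}
\ee^{\eps+i\omega\eps}\,\E(\ee^{-i\omega S})
=\big(1+\eps+O(\eps^{3/2})\big)\Big(1-\frac{\sigma^2\omega^2}2+O(\omega^3)\Big)=1+O(\eps^{3/2}).
\end{equation}
Put $\ell_\pm:=L\pm r$ and
$$
h_\pm(y):=\sin\frac{\omega y}2\,\sin\frac{\omega(\ell_\pm-y)}2
=\frac12\cos\Big(\omega y-\frac{\omega\ell_\pm}2\Big)\pm\frac12\sin\frac{\omega r}2 .
$$
The first expression shows that $|h_\pm|\le1$, that $h_\pm>0$ on $(0,\ell_\pm)$, and that $h_\pm\le0$ on $[-r,0]\cup[\ell_\pm,\ell_\pm+r]$. Here we have used $\ell_\pm+r\le2L=2\pi/\omega$. The second expression, together with \eqref{mult} and $A1=\ee^\eps$, gives
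$$
Ah_\pm(y)-h_\pm(y)=\pm\frac{\ee^\eps-1}2\sin\frac{\omega r}2+O(\eps^{3/2}),
$$
uniformly in $y\in\R$. As $\omega r\to0$, the first term on the right is equivalent to $\pm\eps\omega r/4$. This is of order $\eps^{3/2}\log\frac1\eps$, so it dominates the remainder. For small $\eps$, therefore,
\begin{equation}\label{margin}
Ah_+\ge h_++\eps^{3/2}\quad\hbox{and}\quad Ah_-\le h_--\eps^{3/2}\qquad\hbox{on }\R.
\end{equation}

We now keep a single arch. The function $f_\pm:=h_\pm{\bf1}_{[0,\ell_\pm]}$ takes values in $[0,1]$, and $|f_\pm-h_\pm|\le1$ everywhere.

(i) If $y\in[r,\ell_--r]$, then $f_-=h_-$ on $[y-r,y+r]$. By \eqref{tail} and \eqref{margin},
$$
Af_-(y)\le Ah_-(y)+\ee^\eps\,\P\{|\eps-S|>r\}\le f_-(y)-\eps^{3/2}+O(\eps^2)\le f_-(y)-\eps^2.
$$
Moreover, $f_-$ is continuous and positive on the compact interval $[r,\ell_--r]$, whose length is $L-3r$. We take $g_-(y):=f_-(y+r)$.

(ii) If $y\in[0,\ell_+]$, then $f_+\ge h_+$ on $[y-r,y+r]$, and $f_+(y)=h_+(y)$. In the same way,
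$$
Af_+(y)\ge Ah_+(y)-\ee^\eps\,\P\{|\eps-S|>r\}\ge f_+(y)+\eps^{3/2}-O(\eps^2)\ge f_+(y)+\eps^2.
$$
We take $g_+:=f_+$.\hfill$\Box$

\end{document}
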